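\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{The Accuracy Threshold for Quantum Computers\\ Coupled to Ohmic Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a quantum computer whose qubits are coupled linearly to bosonic reservoirs, at zero or positive and possibly unequal temperatures. For Ohmic reservoirs, the known sufficient condition for fault tolerance requires $A\omega_ct_0$ to be small, where $A$ is the dimensionless coupling, $\omega_c$ the ultraviolet cutoff and $t_0$ the duration of a gate. We remove this linear divergence. For arbitrary gates of bounded pulse area, and independent reservoirs coupled along all three axes, the squared noise strength is at most a constant times $A(1+Tt_0+\log\omega_ct_0)$, where $T$ bounds the temperatures. This order is optimal. For the spin-boson coupling we show moreover that rescaling the pulses gives a threshold which does not depend on the cutoff at all. The first result follows from a general criterion for Gaussian noise, proved with the help of an interacting equilibrium vector at an auxiliary temperature.
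\end{abstract}

\section{Introduction}

This paper concerns the mathematical theory of fault-tolerant quantum computation. The basic result of this theory, the threshold theorem \cite{AB,Ki,KLZ}, says that arbitrarily long computations can be made reliable if the noise is sufficiently weak and local. A central problem is to verify its hypothesis when the noise is produced by a physical reservoir. Such a reservoir has memory and fluctuates at very high frequencies, and it has been questioned whether this is compatible with fault tolerance \cite{AHHH,ALZ}.

Threshold theorems for Hamiltonian noise were proved in \cite{TB,AGP,AKP,P}. Their hypotheses involve the operator norm of the interaction, which is infinite for a bosonic field. Ng and Preskill \cite{NP} overcame this for Gaussian reservoirs. They bound the squared noise strength by a constant times $t_0\int|\Delta(t)|\,dt$, where $\Delta$ is the correlation function of the field and a sum over spatial positions is understood. To our knowledge this is the best condition available. It has a serious defect. For an Ohmic reservoir, the standard model of dissipation \cite{L}, it gives $A\omega_ct_0$, although second order perturbation theory gives an error probability of order $A\log(\omega_ct_0)$ at zero temperature. Ng and Preskill point out this sensitivity to high frequencies and reduce it for pure dephasing with diagonal gates. They leave open whether it can be reduced for a general computation.

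We answer this question. For one- and two-qubit gates of bounded pulse area, and for independent Ohmic reservoirs coupled to all three Pauli matrices, fault tolerance holds as soon as
\[
A\,(1+Tt_0+\log\omega_ct_0)<c_0 ,
\]
where $c_0>0$ depends only on the pulse area. At zero temperature the admissible cutoff is thus exponentially large in $1/A$, instead of being of order $1/A$. This follows from a criterion for general Gaussian noise which contains that of \cite{NP}, up to a numerical factor. For the spin-boson model, in which each qubit is coupled through $\sigma^z$ only, we go further. If the pulses are adjusted to the renormalized tunnelling amplitude, then $A(1+Tt_0)<c_0$ suffices for every value of the cutoff.

The idea behind the general criterion comes from the work of Merkli, M\"uck and Sigal \cite{MMS} on non-equilibrium stationary states. Building on \cite{JP}, they adapt the Liouville operator to a reference vector which can be chosen freely. They take the interacting equilibrium vector $e^{-\beta L/2}\Omega_0$ at one convenient temperature, in place of the uncoupled vector $\Omega_0$, and let the differences between this temperature and the true ones enter the perturbation. In their problem this choice removes factors which grow exponentially with the inverse temperatures. We use the same vector at the auxiliary temperature $1/t_0$. Here it absorbs the divergent self-energy of a qubit. We need the dynamics of a single gate only for times of order $t_0$, so the complex deformations of \cite{MMS} are not required.

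Several other ingredients have precedents. The vector $e^{-\beta L/2}\Omega_0$ is Araki's \cite{Ar}; see \cite{BFS,DJP} for unbounded perturbations and \cite{FM} for estimates of its distance from $\Omega_0$. Resumming the Wick contractions inside a time block, and bounding those between blocks with the help of unitarity, is a technique of De Roeck and Kupiainen \cite{DK1,DK2}. Changes of the covariance are estimated in a similar way in \cite{MSHP}. A separation of correlations within and between error correction cycles underlies the scaling analysis of \cite{NMB}. The renormalization of the tunnelling amplitude, and the Coulomb gas used in Section 8, are classical \cite{AYH,L}.

Our results have the following limitations:
\begin{itemize}
\item[(i)] The reservoirs are Gaussian and the coupling is linear in the field.
\item[(ii)] Correlations between the fields acting on \emph{different} qubits enter through their absolute integral, as in \cite{NP}.
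\item[(iii)] The cutoff is removed completely only for a coupling along one axis.
\end{itemize}
We make no attempt to optimize the constants. The next section describes the model and outlines the argument.

\section{Model and Approach}

The computer consists of finitely many qudits $x$, each with state space $\C^d$, and of a finite noiseless register for classical data. We choose the unit of time so that $t_0=1$. The $k$-th step occupies the interval $[k-1,k]$, for $k=1,\dots,k_*$. In each step the qudits are divided into groups of one or two. Such a group, together with the step, is a \emph{location} $\ell$.

The ideal gate $u_\ell$ is generated by a piecewise continuous Hamiltonian $h_\ell(t)$, which acts on the qudits of $\ell$ and vanishes outside its step. It may be controlled by a fixed basis of the register. Between the steps $k$ and $k+1$ a noiseless unitary $w_k$ acts on the computer. These unitaries describe preparation, readout and classical processing. As usual, the errors of preparation and readout are assigned to the adjacent location.

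Each qudit is coupled to the reservoirs through Hermitian matrices $Q_{x\mu}$, $\mu=1,\dots,m$, of norm at most one. A \emph{vertex} is a triple $v=(x,\mu,t)$. We write $Q_v=Q_{x\mu}$, and $\int dv$ stands for summation over $x,\mu$ and integration over $t\in[0,k_*]$. In the interaction picture of the reservoirs, the fields are operators $\phi(v)=a(g_v)+a^*(g_v)$ on a bosonic Fock space with vacuum $\Omega_r$. Their covariance is
\[
\Delta(v,v')=\langle\Omega_r,\phi(v)\phi(v')\Omega_r\rangle=\langle g_v,g_{v'}\rangle .
\]
Thermal states are included by means of the Araki--Woods representation. A reservoir with spectral density $J(\omega)$, a non-negative $m\times m$ matrix, and with temperature $T\geq0$ has the covariance
\begin{equation}\label{thermal}
\Delta^{J,T}_{\mu\nu}(t)=\int_0^\infty\Big[J_{\mu\nu}(\omega)\big(1+n_T(\omega)\big)e^{-i\omega t}+J_{\nu\mu}(\omega)\,n_T(\omega)e^{i\omega t}\Big]d\omega ,
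\end{equation}
where $t$ is the time difference and $n_T(\omega)=(e^{\omega/T}-1)^{-1}$.

The Hamiltonian is
\begin{equation}\label{H}
H(t)=\sum_\ell h_\ell(t)+\sum_x\Big[M_x+\sum_\mu Q_{x\mu}\,\phi(x,\mu,t)\Big].
\end{equation}
The Hermitian matrices $M_x$ are static corrections of the energy levels, which we call the \emph{calibration}. If they are multiples of the identity, they have no physical effect. For a bounded, piecewise continuous covariance, the Dyson series converges on finite-particle vectors and defines a unitary propagator. The initial vector is $\psi\otimes\Omega_r$ with $\|\psi\|=1$, and $\Psi$ denotes the final vector.

A \emph{fault path expansion} is a decomposition $\Psi=\sum_F\Psi(F)$ over sets $F$ of locations. In the term $\Psi(F)$ the ideal gate is applied at every location outside $F$, while the locations in $F$ may act arbitrarily on their qudits and on the reservoirs. Operations on the reservoirs alone are allowed at any time. The expansion has \emph{strength} $\eps$ if
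\begin{equation}\label{strength}
\Psi_I:=\sum_{F\supset I}\Psi(F)\qquad\text{satisfies}\qquad\|\Psi_I\|\leq\eps^{|I|}
\end{equation}
for every set $I$ of locations. We say that the locations in $I$ are \emph{marked}. We use the threshold theorem in the following form.

\begin{theorem}[{\cite[Section 11]{AGP}, \cite{NP}}]\label{AGP}
There are a finite universal set of one- and two-qubit gates and a number $\eps_0>0$ with the following property. Let $\eps<\eps_0$ and $0<\gamma<1/2$. For every circuit over this set with $n$ locations there is a circuit with $n\,\mathrm{polylog}(n/\gamma)$ locations which reproduces its output distribution to accuracy $\gamma$, whenever the noisy evolution of the latter circuit has a fault path expansion of strength $\eps$.
\end{theorem}

In \cite{AGP} the bound \eqref{strength} is assumed in operator norm. It is used only through inclusion--exclusion and the triangle inequality, so that the bound on the given initial vector suffices. This is the version applied in \cite{NP}.

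Except in Theorem \ref{thm3}, we use the standard expansion. Let $\Psi^{I'}$ be the final vector when the square bracket in \eqref{H} is deleted at the locations in $I'$. Let $\Psi(F)$ be the sum of those terms of the Dyson series in which this bracket occurs at least once at each location of $F$, and nowhere else. Then
\begin{equation}\label{PsiI}
\Psi_I=\sum_{I'\subset I}(-1)^{|I'|}\,\Psi^{I'} .
\end{equation}

Let us explain how \eqref{strength} will be obtained. By Wick's theorem, $\|\Psi_I\|^2$ is a sum over contractions. For an Ohmic reservoir at zero temperature, $|\Delta(t)|=A/(\omega_c^{-2}+t^2)$. Contractions with both ends in the same step have total weight of order $A\omega_c$. A contraction of length $|t|$ leaves a given step only for a fraction $\min(|t|,1)$ of its starting points. The contractions which leave the step therefore have total weight of order $A\log\omega_c$. We expand only in these. The others are resummed, which amounts to giving each marked location a private reservoir.

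It then remains to show, without an expansion, that one gate with a private reservoir is accurate. We put this reservoir at temperature one, whatever the true temperature is; the mismatch is added to the contractions in which we expand. Let $L$ generate the motion of a qudit and its reservoir on the positive temperature Hilbert space. We prove that, after calibration, $\Omega=e^{-L/2}\Omega_0$ is close to $\Omega_0$. By the spectral theorem, $e^{-itL}\Omega_0$ is then close to $\Omega_0$ for $|t|\leq1$. This is the required estimate.

The assumptions and results are stated in Section 3. In Section 4 we decouple the marked locations, and in Section 5 we study the reference vector $\Omega$. Section 6 completes the proof of the general criterion. Section 7 applies it to Ohmic reservoirs, and in Section 8 we remove the cutoff. Two elementary computations are placed in the appendices.

\section{Assumptions and Results}

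The \emph{cell} $(x,k)$ is the set of vertices with qudit $x$ and time in $[k-1,k]$. A location consists of at most two cells.

\begin{itemize}
\item[(A)] \emph{Gaussian Reservoirs.} The covariance $\Delta$ is bounded and continuous.

\item[(B)] \emph{Pulse Area.} There is a $\Theta$ such that $\int\|h_\ell(t)\|\,dt\leq\Theta$ for all $\ell$.

\item[(C)] \emph{Reference Reservoirs.} For each qudit a spectral density $J_x$ is given, with $\int_0^\infty\tr J_x(\omega)\coth(\omega/2)\,d\omega<\infty$. Let $\Delta_x=\Delta^{J_x,1}$ be the covariance \eqref{thermal} at temperature one. We set
\begin{align}
\alpha&=\sup_x\;2m\int_0^\infty\tr J_x(\omega)\,\frac{\tanh(\omega/4)}{\omega^2}\,d\omega,\label{alpha}\\
\kappa&=\sup_{\mathsf c=(x,k)}\Big[\int_{v\in\mathsf c}\int_{v'\notin\mathsf c}|\Delta(v,v')|+\int_{v\in\mathsf c}\int_{v'\in\mathsf c}|\Delta(v,v')-\Delta_x(v,v')|\Big].\label{kappa}
\end{align}

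\item[(D)] \emph{Time Reversal Symmetry.} We have $d=2$, the $Q_{x\mu}$ are traceless, and the matrices $J_x(\omega)$ are real.
\end{itemize}

The $J_x$ are at our disposal. Normally one takes the spectral density of the reservoir acting on $x$. Our first result is the general criterion.

\begin{theorem}\label{thm1}
Assume (A)--(C), and suppose that
\[
\lambda^2:=\max\big(8\kappa,\;128\,d\,(1+2\Theta)^2\alpha\big)\leq1 .
\]
Then there is a calibration, with $M_x$ depending only on $J_x$ and the $Q_{x\mu}$, such that for every circuit and every $\psi$
\[
\|\Psi_I\|\leq(\sqrt e\,\lambda)^{|I|}\qquad\text{for all }I .
\]
If (D) holds as well, the $M_x$ are multiples of the identity, so that no calibration is needed.
\end{theorem}

\emph{Remarks.} 1) The choice $J_x=0$ gives $\alpha=0$, $M_x=0$ and $\kappa=\sup_{\mathsf c}\int_{v\in\mathsf c}\int_{v'}|\Delta|$. This is the criterion of \cite{NP}, up to a constant.

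2) Without (D) a calibration is unavoidable. For $Q=|1\rangle\langle1|$ the reservoir shifts the level $|1\rangle$ by $-\int J(\omega)\omega^{-1}d\omega$, which is $-A\omega_c$ in the Ohmic case.

\medskip
In the remaining statements, $c$ and $C$ are positive constants which depend at most on $\Theta$.

\begin{theorem}\label{thm2}
Let each qubit be coupled through $\sigma^x,\sigma^y,\sigma^z$ to its own reservoir, with temperature $T_x\in[0,T]$ and spectral density
\[
J_x(\omega)=\mathbb A_x\,\omega\,e^{-\omega/\omega_c},\qquad\omega_c\geq1 .
\]
Here $\mathbb A_x$ is a real non-negative $3\times3$ matrix of trace at most $A$. Assume (B), let $M_x=0$, and put
\[
E=A\,(1+T+\log\omega_c).
\]
If $E\leq c$, the evolution has a fault path expansion of strength $(CE)^{1/2}$. Conversely, for all $A,T,\omega_c$ there is a system in this class for which every fault path expansion has strength at least $(c\min(E,1))^{1/2}$.
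\end{theorem}

\emph{Remarks.} 3) Further Gaussian noise, with an arbitrary covariance $\Delta'$, may be present. It increases $\kappa$ by at most $\sup_{\mathsf c}\int_{v\in\mathsf c}\int_{v'}|\Delta'|$.

4) At zero temperature, let $\omega$ in $J_x$ be replaced by $\omega^s$, $s>0$. Then the upper bound holds with $E=A(1+\int_1^{\omega_c}\omega^{s-2}d\omega)$ and constants depending also on $s$; see Section 7. For $s<1$ it is uniform in the cutoff. The criterion of \cite{NP} gives $A\omega_c^s$.

\medskip
The logarithm in Theorem \ref{thm2} reflects the dressing of the qubit by the high frequency modes. For the spin-boson model one can compute with the dressed qubit, and the logarithm disappears.

\begin{itemize}
\item[(E)] \emph{Spin-Boson Coupling.} Each qubit is coupled through $\sigma^z$ to its own reservoir, with $J(\omega)=A\omega e^{-\omega/\omega_c}$, $\omega_c\geq1$, and temperature $T_x\in[0,T]$. We have $M_x=0$ and $\|h_\ell(t)\|\leq\Theta$. The $h_\ell$ vanish outside the middle half of their step, and vanish identically in the first and the last step. The $w_k$ commute with all $\sigma^z_x$, the vector $\psi$ is an eigenvector of all $\sigma^z_x$, and the output is read from the register.
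\end{itemize}
The \emph{renormalized pulse} $h_\ell^{\rm ren}(t)$ is obtained from $h_\ell(t)$ as follows. A matrix element between two vectors of the $\sigma^z$ basis which differ in $j$ spins is multiplied by $\omega_c^{2Aj}$.

\begin{theorem}\label{thm3}
Assume (E), and drive the computer with the pulses $h^{\rm ren}_\ell$. If $A(1+T)\leq c$, then the evolution has a fault path expansion over the locations of the steps $2,\dots,k_*-1$, relative to the gates $u_\ell$ generated by the $h_\ell$, of strength
\[
\big(CA(1+T)\big)^{1/2}.
\]
The constants do not depend on $\omega_c$.
\end{theorem}

\emph{Remark.} 5) Condition (E) permits universal fault-tolerant computation. Every two-qubit gate can be realized with $\Theta=2\pi$, and readout in the $\sigma^z$ basis commutes with the $\sigma^z_x$. Ancillas wait in the state $|0\rangle$ until they are needed. During this time, as in the first step, the interaction acts on the reservoir alone. The last step does not affect the register, and neither does a qubit which has been read out and discarded. None of these locations has to be expanded.

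\medskip
Combining these results with Theorem \ref{AGP}, and restoring $t_0$, we arrive at

\begin{corollary}
There is a $c_0=c_0(\Theta)>0$ such that arbitrarily long quantum computations can be carried out reliably, with polylogarithmic overhead, in each of the following cases:
\begin{itemize}
\item[(a)] in the setting of Theorem \ref{thm2}, if $A(1+Tt_0+\log\omega_ct_0)<c_0$;
\item[(b)] in the setting of Theorem \ref{thm3}, if $A(1+Tt_0)<c_0$, for any $\omega_c\geq1/t_0$.
\end{itemize}
\end{corollary}

\section{Decoupling of the Marked Locations}

In this section the calibration is arbitrary. Let $U^\circ_\ell$ be the propagator, over the step of $\ell$, of the Hamiltonian
\[
h_\ell(t)+\sum_{x\in\ell}\Big[M_x+\sum_\mu Q_{x\mu}\,\phi^\circ(x,\mu,t)\Big].
\]
Here the fields $\phi^\circ$ of different qudits are independent and have the covariances $\Delta_x$. Let $P$ be the projection onto their vacuum, and put
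\begin{equation}\label{delta}
\delta=\sup_\ell\|(U_\ell^\circ-u_\ell)P\| .
\end{equation}
Thus $\delta$ is the error of an isolated gate with a private reservoir.

\begin{proposition}\label{decouple}
Let $0<\lambda\leq1$ and $\lambda^2\geq\max(\delta^2,8\kappa)$. Then $\|\Psi_I\|^2\leq(e\lambda^2)^{|I|}$ for all $I$.
\end{proposition}

The proof uses a formula for a change of the covariance. We double the vertices, $\hat v=(v,\pm)$, where $+$ refers to the ket and $-$ to the bra in $\langle\Psi_I,\Psi_I\rangle$. They are ordered as the fields are in this inner product. The vertices with sign $-$ stand on the left, in order of increasing time, and are followed by those with sign $+$, in order of decreasing time. For a Hermitian kernel $R$, put $\hat R(\hat v,\hat v')=R(v,v')$ if $\hat v$ stands to the left of $\hat v'$, and $\hat R(\hat v,\hat v')=R(v',v)$ otherwise. Then $|\hat R|=|R|$.

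Let $\bv$ be a finite list of vertices. We define $\Psi_I(\bv)$ from \eqref{PsiI} in two steps. First, for each $v$ in $\bv$, we insert the operator $-iQ_v$ into the evolution at the time of $v$. Second, we omit the terms in which $I'$ contains the location of some vertex of $\bv$.

\begin{lemma}\label{change}
Let $\Delta^\circ$ be a second bounded, piecewise continuous covariance, and let $R=\Delta-\Delta^\circ$. Denote by $\Psi^\circ_I(\bv)$ the vectors defined with fields of covariance $\Delta^\circ$. Then
\begin{equation}\label{expansion}
\|\Psi_I\|^2=\sum_{n\geq0}\frac1{2^nn!}\int\prod_{j=1}^n\hat R(\hat v_j,\hat v_j')\,d\hat v_j\,d\hat v_j'\;\big\langle\Psi_I^\circ(\bv_-),\Psi_I^\circ(\bv_+)\big\rangle ,
\end{equation}
where $\bv_\pm$ lists those of the $2n$ vertices which have the sign $\pm$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{decouple}]
Fix $I$ and put $r=|I|$. We call a cell or a vertex marked if it belongs to a location in $I$. Define
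\[
\Delta^\circ(v,v')=\begin{cases}\Delta(v,v')&\text{if $v$ and $v'$ are both unmarked,}\\ \Delta_x(v,v')&\text{if $v$ and $v'$ lie in the same marked cell $(x,k)$,}\\ 0&\text{otherwise.}\end{cases}
\]
This is a covariance. It is realized by keeping the original fields at the unmarked vertices and attaching an independent reservoir to each marked cell.

The kernel $R$ vanishes unless one of its arguments is marked, and there are at most $2r$ marked cells. Hence \eqref{kappa} gives $\iint|R|\leq4r\kappa$. Taking into account the four choices of signs,
\begin{equation}\label{Rbound}
\frac12\iint|\hat R|\leq8r\kappa .
\end{equation}

In the model with covariance $\Delta^\circ$, the propagator of one step is a product of commuting factors. There is one factor for each marked location, and one for all the unmarked locations together. We can therefore carry out the sum over $I'$ in $\Psi^\circ_I(\bv)$ location by location. The result is a product, applied to the initial vector, of factors of two kinds.

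A marked location which contains no vertex of $\bv$ contributes $U^\circ_\ell-u_\ell$. No earlier factor acts on its private reservoirs, which are thus in their vacuum. So this factor multiplies the norm by at most $\delta\leq\lambda$.

Every other factor is a product of unitaries and of operators $-iQ_v$, and is a contraction.

If $\bv$ has $p$ entries, at least $r-p$ factors are of the first kind. Since $\lambda\leq1$, we obtain $\|\Psi^\circ_I(\bv)\|\leq\lambda^{r-p}$. The inner product in the $n$-th term of \eqref{expansion} is thus at most $\lambda^{2r-2n}$ in modulus. By \eqref{Rbound},
\begin{equation}\label{sum}
\|\Psi_I\|^2\leq\sum_{n\geq0}\frac{(8r\kappa)^n}{n!}\,\lambda^{2r-2n}=\lambda^{2r}e^{8r\kappa/\lambda^2}\leq(e\lambda^2)^r .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma \ref{change}]
Fix $I',I''\subset I$. Expand $\Psi^{I'}$ and $\Psi^{I''}$ in powers of the terms $Q_v\phi(v)$, keeping the $h_\ell$ and the $M_x$ in the unperturbed propagator. Wick's theorem gives
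\begin{equation}\label{wick}
\langle\Psi^{I''},\Psi^{I'}\rangle=\sum_{n\geq0}\frac1{2^nn!}\int\prod_{j=1}^n\hat\Delta(\hat v_j,\hat v_j')\,d\hat v_j\,d\hat v_j'\;S(\hat v_1,\dots,\hat v_n').
\end{equation}
Here $S$ is the inner product of the two vectors obtained from $\psi$ by the evolution without fields, with the insertions $\bv_-$ and $\bv_+$ respectively. It is set to zero if a vertex of $\bv_+$ lies in $I'$ or a vertex of $\bv_-$ lies in $I''$. The function $S$ is symmetric, is bounded by one, and does not depend on the covariance.

Substitute $\hat\Delta=\hat\Delta^\circ+\hat R$ and multiply out. The resulting double series converges absolutely, being dominated by $\exp\frac12\iint(|\hat\Delta^\circ|+|\hat R|)$. Fix the $R$-contractions and sum over the $\Delta^\circ$-contractions. By the argument which led to \eqref{wick}, this sum is the inner product of the two evolutions with covariance $\Delta^\circ$, with insertions at the ends of the $R$-contractions. Summing over $I'$ and $I''$, with the signs of \eqref{PsiI}, gives \eqref{expansion}.
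\end{proof}

\section{The Reference Vector}

In this section we consider a single qudit, without a gate, and a reservoir at temperature one which has finitely many modes. The estimates will be uniform in the number of modes.

On the Fock space $\F$ of these modes, let
\[
H_r=\sum_j\omega_jb_j^*b_j,\qquad\phi_\mu=\sum_j\big(g_{\mu j}b_j+\bar g_{\mu j}b_j^*\big),\qquad\omega_j>0 .
\]
The spectral density is $J_{\mu\nu}(\omega)=\sum_jg_{\mu j}\bar g_{\nu j}\delta(\omega-\omega_j)$. The interaction is
\[
V=\sum_\mu Q_\mu\phi_\mu=\sum_j\big(G_j^*b_j+G_jb_j^*\big),\qquad G_j=\sum_\mu\bar g_{\mu j}Q_\mu .
\]
Since $\|G_j\|^2\leq m\sum_\mu|g_{\mu j}|^2$, the quantity \eqref{alpha} for this $J$ satisfies
\begin{equation}\label{alphafinite}
2\sum_j\|G_j\|^2\,\frac{\tanh(\omega_j/4)}{\omega_j^2}\leq\alpha .
\end{equation}
The operator $K=M+H_r+V$ is self-adjoint on the domain of $H_r$. It has discrete spectrum, and $e^{-sK}$ is of trace class for $s>0$. Put $Z_r=\Tr e^{-H_r}$ and $\rho_r=e^{-H_r}/Z_r$.

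The positive temperature Hilbert space of the reservoir is the space ${\rm HS}(\F)$ of Hilbert--Schmidt operators. Its vacuum is $\rho_r^{1/2}$, the fields act by left multiplication, and the free motion is generated by $L_r=[H_r,\cdot\,]$. On $\C^d\otimes{\rm HS}(\F)$ let
\[
L=M+L_r+V,
\]
and let $P$ be the projection onto $\C^d\otimes\rho_r^{1/2}$. The operator $L$ corresponds to $L^{(\ell)}$ in \cite{MMS}. The main result of this section is

\begin{proposition}\label{idle}
There is a Hermitian matrix $M$ such that
\[
\|(e^{-itL}-1)P\|^2\leq32\,d\,\alpha\qquad\text{for }|t|\leq1 .
\]
If $d=2$, the $Q_\mu$ are traceless and the $g_{\mu j}$ are real, then $M$ is a multiple of the identity.
\end{proposition}

We adjoin a second copy of $\C^d$, on which $L$ and $P$ act trivially. The Hilbert space becomes ${\rm HS}(\C^d\otimes\F)$, and $LX=KX-XH_r$. The uncoupled vector and the reference vector are
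\begin{equation}\label{Omega}
\Omega_0=(dZ_r)^{-1/2}e^{-H_r/2},\qquad\Omega=e^{-L/2}\Omega_0=(dZ_r)^{-1/2}e^{-K/2}.
\end{equation}
To check the last equality, and that $\Omega_0$ is in the domain of $e^{-L/2}$, take matrix elements between an eigenvector of $K$ on the left and an eigenvector of $H_r$ on the right. In this basis $L$ is diagonal. We denote by $\Tr_r$ the partial trace over $\F$.

\begin{lemma}\label{calibration}
The matrix $M$ can be chosen so that $\rho:=\Omega^2$ has trace one and $\Tr_r\rho=1/d$. Under the additional hypotheses of Proposition \ref{idle}, it is a multiple of the identity.
\end{lemma}

\begin{lemma}\label{overlap}
With this choice, $\|\Omega-\Omega_0\|^2\leq2\alpha$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{idle}]
For real $y$ and $|t|\leq1$ we have
\[
|e^{-ity}-1|\leq\min(|y|,2)\leq4\,|e^{-y/2}-1| .
\]
By the spectral theorem, \eqref{Omega} and Lemma \ref{overlap},
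\[
\|(e^{-itL}-1)\Omega_0\|^2\leq16\,\|\Omega-\Omega_0\|^2\leq32\alpha .
\]
The vector $\Omega_0$ is maximally entangled between the two copies of $\C^d$. The left side therefore equals $d^{-1}$ times the squared Hilbert--Schmidt norm of $(e^{-itL}-1)P$ on $\C^d\otimes{\rm HS}(\F)$. This norm dominates the operator norm.
\end{proof}

\begin{proof}[Proof of Lemma \ref{calibration}]
Consider the smooth function $f(M)=\log\Tr e^{-K}$ on the traceless Hermitian matrices. Apply the Gibbs variational principle to the trial state $|\zeta\rangle\langle\zeta|\otimes\rho_r$, where $\zeta$ is a ground state of $M$. Since $V$ has mean zero in this state,
\[
f(M)\geq\log Z_r-\min\operatorname{spec}M\geq\log Z_r+\|M\|/d .
\]
So $f$ has a minimum. At the minimum, $\Tr(M'e^{-K})=0$ for all traceless $M'$, which means that $\Tr_re^{-K}$ is a multiple of the identity. Adding a suitable constant to $M$ gives $\Tr e^{-K}=dZ_r$.

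Under the additional hypotheses we may start from $M=0$. Let $\mathcal T$ be the antiunitary operator which is the product of three maps: $i\sigma^y$, the parity $(-1)^{\sum b_j^*b_j}$, and complex conjugation in the basis of $\sigma^z$ and the occupation numbers. It commutes with $H_r$, and it changes the sign of each $\phi_\mu$ and of each traceless Hermitian $2\times2$ matrix. Hence it commutes with $H_r+V$, and every such matrix has expectation zero in the Gibbs state.
\end{proof}

\begin{proof}[Proof of Lemma \ref{overlap}]
Put $n_j=(e^{\omega_j}-1)^{-1}$, and define
\[
c_jX=\sqrt{1+n_j}\,\big(b_jX-e^{-\omega_j/2}Xb_j\big),\qquad\tilde c_jX=(c_jX^*)^* .
\]
These are the Araki--Woods annihilation operators. They arise from the annihilation operators of the two factors of ${\rm HS}(\F)\cong\F\otimes\overline{\F}$ by a Bogoliubov transformation of finitely many modes, and their vacuum is $\rho_r^{1/2}$. Their number operator dominates $1-P$. The vector $\Omega=\rho^{1/2}$ is in its form domain, because $\Tr\rho H_r<\infty$. Since $\Omega^*=\Omega$, we get
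\begin{equation}\label{number}
\|(1-P)\Omega\|^2\leq2\sum_j\|c_j\Omega\|^2 .
\end{equation}

Fix $j$ and omit it from the notation. Let $E_k$ be the eigenvalues of $K$ and $p_k$ those of $\rho$, and take matrix elements in a common eigenbasis. The relation $[K,b]=-\omega b-G$ holds as a form identity on the domain of $H_r$. It gives
\[
y\,b_{kl}=-G_{kl},\qquad y:=E_k-E_l+\omega .
\]
Since $e^{-\omega/2}p_k^{1/2}=e^{-y/2}p_l^{1/2}$, we have
\[
(c\,\Omega)_{kl}=\sqrt{1+n}\;b_{kl}\,p_l^{1/2}(1-e^{-y/2})=-\sqrt{1+n}\;G_{kl}\,p_l^{1/2}\int_0^{1/2}e^{-sy}\,ds .
\]
In other words,
\[
c\,\Omega=-\sqrt{1+n}\int_0^{1/2}e^{-s\omega}\,\rho^{s}\,G\,\rho^{1/2-s}\,ds .
\]
By H\"older's inequality for the trace norms, $\rho^sG\rho^{1/2-s}$ has Hilbert--Schmidt norm at most $\|G\|$. Consequently
\[
\|c\,\Omega\|^2\leq\|G\|^2\,\frac{(1-e^{-\omega/2})^2}{\omega^2(1-e^{-\omega})}=\|G\|^2\,\frac{\tanh(\omega/4)}{\omega^2}.
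\]
Observe that $M$ does not appear in this bound. By \eqref{alphafinite} and \eqref{number}, $\|P\Omega\|^2\geq1-\alpha$.

We have $P\Omega=\xi\otimes\rho_r^{1/2}$, where $\xi=\Tr_r[\Omega\,(1\otimes\rho_r^{1/2})]$. This matrix is non-negative, because $\Omega\geq0$. The remainder $Y=(1-P)\Omega$ satisfies $\Tr_r[Y(1\otimes\rho_r^{1/2})]=0$. Lemma \ref{calibration} therefore gives
\[
1/d=\Tr_r\,\Omega\Omega^*=\xi^2+\Tr_rYY^* .
\]
Hence $0\leq\xi\leq d^{-1/2}$, and
\[
\langle\Omega_0,\Omega\rangle=d^{-1/2}\tr\xi\geq\tr\xi^2=\|P\Omega\|^2\geq1-\alpha .
\]
Both $\Omega$ and $\Omega_0$ are unit vectors, so the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By Proposition \ref{decouple} it suffices to find a calibration for which
\begin{equation}\label{deltabound}
\delta^2\leq128\,d\,(1+2\Theta)^2\alpha .
\end{equation}
(The case $\lambda=0$ follows by letting $\lambda\downarrow0$ in that proposition.)

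Suppose first that each reference reservoir has finitely many modes, and choose $M_x$ by Proposition \ref{idle}. Fix a location $\ell$, shift its step to $[0,1]$, and write $h=h_\ell$. Let $L$ now denote the sum of the commuting operators $L$ of its qudits, and $P$ the product of their projections. Since there are at most two qudits,
\[
\eta:=\sup_{|t|\leq1}\|(e^{-itL}-1)P\|\leq2\,(32\,d\,\alpha)^{1/2}.
\]

Let $u(t)$ be the propagator of $h(t)$. Let $W(t,s)$ be that of the bounded Hamiltonian $h^L(t)=e^{itL}h(t)e^{-itL}$. Then $U_\ell^\circ=e^{iL_r}e^{-iL}W(1,0)$, where $L_r$ generates the free motion of the reservoirs. As $L_rP=0$, and $L_r$ commutes with $u_\ell$,
\[
\|(U_\ell^\circ-u_\ell)P\|=\|(e^{-iL}W(1,0)-u_\ell)P\|\leq\eta+\|(W(1,0)-u_\ell)P\| .
\]
Duhamel's formula gives
\[
W(1,0)-u_\ell=-i\int_0^1W(1,s)\big(h^L(s)-h(s)\big)u(s)\,ds .
\]
The operators $u(s)$ and $h(s)$ commute with $P$, and
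\[
\big(h^L(s)-h(s)\big)P=e^{isL}h(s)\,(e^{-isL}-1)P+(e^{isL}-1)P\,h(s).
\]
The right side has norm at most $2\eta\|h(s)\|$. By (B), we conclude that $\delta\leq(1+2\Theta)\eta$, which is \eqref{deltabound}.

Now let the $J_x$ be general. In Appendix A we construct finite systems of modes whose covariances $\Delta_x^{(n)}$ converge boundedly to $\Delta_x$. Their quantities \eqref{alpha} converge to that of $J_x$, and their coefficients $g_{\mu j}$ are real if $J_x$ is real. Let $M_x^{(n)}$ be the corresponding calibrations.

We claim that these matrices are bounded in $n$. The hypothesis of the theorem implies $32d\alpha\leq1/4$. So for large $n$ the operators $L$ of the single qudit $x$ satisfy $\|(e^{-itL}-1)P\|\leq1$ for $|t|\leq1$. Also $\|VP\|\leq\sum_\mu\Delta^{(n)}_{x,\mu\mu}(0)^{1/2}\leq B$, with $B$ independent of $n$. By Duhamel's formula, $\|(e^{-itL}-e^{-itM})P\|\leq B|t|$, where $M=M_x^{(n)}$. Hence
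\[
\|e^{-itM}-1\|\leq1+B|t|\qquad\text{for }|t|\leq1 .
\]
If $\|M\|\geq\pi$, the choice $t=\pi/\|M\|$ makes the left side equal to $2$, and we obtain $\|M\|\leq\pi B$. This proves the claim.

Let $M_x$ be the limit of a convergent subsequence. It depends only on $J_x$ and the $Q_{x\mu}$, and under (D) it is a multiple of the identity. Denote by $\langle U_\ell^\circ\rangle$ the vacuum expectation of $U_\ell^\circ$, which is an operator on the computer. By unitarity,
\begin{equation}\label{vacuum}
\|(U_\ell^\circ-u_\ell)P\|^2=\big\|2-u_\ell^*\langle U_\ell^\circ\rangle-\langle U_\ell^\circ\rangle^*u_\ell\big\| .
\end{equation}
The operator $\langle U^\circ_\ell\rangle$ is given by a series of the form \eqref{wick}. By dominated convergence, it is the limit of its approximants along the chosen subsequences. So \eqref{deltabound} passes to the limit. \qed

\section{Ohmic Reservoirs}

In this section we prove Theorem \ref{thm2}. Put $\tau=1/\omega_c\leq1$. By \eqref{thermal}, the covariance of the reservoir of $x$ is $\mathbb A_x\,\Gamma_{T_x}(t)$, where
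\begin{equation}\label{ohmic}
\Gamma_T(t)=\frac1{(\tau+it)^2}+D_T(t),\qquad D_T(t)=2\int_0^\infty\omega e^{-\tau\omega}n_T(\omega)\cos\omega t\;d\omega .
\end{equation}
We show in Appendix B that
\begin{equation}\label{DT}
\int_\R|D_T(t)|\,dt\leq CT,\qquad\text{uniformly in }\tau .
\end{equation}

In (C) we take the true spectral densities, so that (D) holds. Then
\[
\alpha\leq6A\int_0^\infty e^{-\tau\omega}\tanh(\omega/4)\,\frac{d\omega}\omega\leq CA\,(1+\log\omega_c).
\]
The entries of $\mathbb A_x$ have absolute sum at most $3A$, and different reservoirs are independent. The first term in \eqref{kappa} is therefore at most
\[
3A\int_\R\min(|t|,1)\,|\Gamma_{T_x}(t)|\,dt\leq3A\big(\log(1+\omega_c^2)+2+CT\big).
\]
In the second term the singular part of \eqref{ohmic} cancels, because $\Gamma_{T_x}-\Gamma_1=D_{T_x}-D_1$. By \eqref{DT}, this term is at most $CA(1+T)$.

Thus $\alpha+\kappa\leq CE$, and Theorem \ref{thm1} applies. The $M_x$ are multiples of the identity, and change $\Psi$ only by a phase. This proves the upper bound.

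For Remark 4, the zero temperature covariance is a constant multiple of $\mathbb A_x(\tau+it)^{-1-s}$. It differs from $\Delta_x$ by at most $C_sA$, uniformly in $t$ and $\tau$. Both $\int\min(|t|,1)\,|\tau+it|^{-1-s}dt$ and $\int\omega^{s-2}e^{-\tau\omega}\tanh(\omega/4)\,d\omega$ are at most $C_s(1+\int_1^{\omega_c}\omega^{s-2}d\omega)$. The rest of the argument is the same.

For the lower bound, take one qubit and one idle step. Couple the qubit through $\sigma^z$, with strength $A$, to a reservoir at temperature $T$. Let $\psi=|+\rangle$, where $|\pm\rangle$ are the eigenvectors of $\sigma^x$. Up to a phase, the propagator is $e^{-i\sigma^z\Phi}$ with $\Phi=\int_0^1\phi(t)\,dt$. In any fault path expansion, $\Psi(\emptyset)$ has no component along $|-\rangle$. Hence the strength satisfies
\[
\eps^2\geq\langle\Omega_r,\sin^2\Phi\;\Omega_r\rangle=\tfrac12(1-e^{-2q}),
\]
where
\[
q=\|\Phi\Omega_r\|^2=A\int_0^\infty e^{-\tau\omega}\coth\Big(\frac\omega{2T}\Big)\,\frac{2(1-\cos\omega)}\omega\,d\omega .
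\]
The inequality $\coth y\geq1$ gives $q\geq A\log(1+\omega_c^2)$. The inequalities $\coth y\geq1/y$ and $\tau\leq1$ give $q\geq cAT$. So $q\geq cE$, and $\eps^2\geq c\min(E,1)$. \qed

\section{Removal of the Cutoff}

In this section we prove Theorem \ref{thm3}. The logarithm in $\kappa$ arose from cutting the interaction sharply at the end of each step. Under (E) the operators $\sigma^z_x$ are conserved near these times, and the cut can be made smooth.

Fix a smooth function $\chi\geq0$, supported in $[-9/8,1/8]$ and equal to one on $[-7/8,-1/8]$, whose integer translates add up to one. Put $\chi_k(t)=\chi(t-k)$. We modify $\chi_1$ near $t=0$, and $\chi_{k_*}$ near $t=k_*$, so that $\sum_{k=1}^{k_*}\chi_k$ is the indicator function of $[0,k_*]$. For a location $\ell$ in the step $k$, let $U_\ell$ be the propagator, over the support of $\chi_k$, of
\begin{equation}\label{smooth}
h_\ell^{\rm ren}(t)+\chi_k(t)\sum_{x\in\ell}\sigma^z_x\,\phi_x(t).
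\end{equation}

On the interval $B_k=[k-1/4,k+1/4]$ the Hamiltonian of the computer is $\sum_x\sigma^z_x\phi_x(t)$, and it commutes with $w_k$. The commutators $[\phi_x(t),\phi_x(t')]$ are numbers, $(\sigma^z_x)^2=1$, and the fields of different qubits commute. Up to a constant phase, the propagator over $B_k$ is therefore
\[
\prod_xe^{-i\sigma^z_x\int_{B_k}\chi_{k+1}\phi_x}\;e^{-i\sigma^z_x\int_{B_k}\chi_k\phi_x}.
\]
It follows that, up to a phase, $\Psi$ is obtained by applying the $U_\ell$ step by step, with the $w_k$ in between.

Let $\theta_\ell=|\ell|\,A\omega_c\int\chi^2$, where $|\ell|$ is the number of qubits in $\ell$. In the steps $2,\dots,k_*-1$ we write
\[
U_\ell=e^{i\theta_\ell}u_\ell+\big(U_\ell-e^{i\theta_\ell}u_\ell\big)
\]
and multiply out. This is a fault path expansion. The vector $\Psi_I$ has the factor $U_\ell-e^{i\theta_\ell}u_\ell$ at the marked locations and $U_\ell$ at all the others.

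Let $U_\ell^\circ$ be defined by \eqref{smooth} with private reservoirs at temperature zero, and let $P$ project onto their vacuum.

\begin{lemma}\label{coulomb}
If $A\leq1/32$, then $\|(U_\ell^\circ-e^{i\theta_\ell}u_\ell)P\|^2\leq CA$, uniformly in $\omega_c\geq1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3}]
We follow Section 4. A vertex is now a triple $(k,x,t)$ with $t\in\operatorname{supp}\chi_k$, and the vertices of each sign are ordered first by $k$ and then by $t$. The covariance is $\delta_{xx'}\,\chi_k(t)\chi_{k'}(t')\,A\,\Gamma_{T_x}(t-t')$. Lemma \ref{change} holds with the same proof. We let $\Delta^\circ$ keep the original fields at the unmarked vertices and attach a private reservoir at temperature zero to each marked cell $(x,k)$.

The kernel $R$ vanishes unless one of its arguments is marked. There it consists of two parts. The first is the thermal part $\chi_k\chi_{k'}AD_{T_x}$. By \eqref{DT}, its absolute integral is at most $CAT$ per marked cell. The second is
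\begin{equation}\label{cross}
A\,\chi_k(t)\,\chi_{k'}(t')\,\big(\tau+i(t-t')\big)^{-2},\qquad k\neq k' .
\end{equation}
For $|k-k'|\geq2$ we have $|t-t'|\geq3/4$ on the support of \eqref{cross}. These terms contribute at most $CA$ per marked cell.

Let $k'=k+1$. Choose a smooth function $\vartheta$ with $0\leq\vartheta\leq1$, supported in $(-1/4,1/4)$ and equal to one on $[-3/16,3/16]$, and put $\vartheta_k(t)=\vartheta(t-k)$. Split \eqref{cross} by means of
\[
1=\vartheta_k(t)\vartheta_k(t')+\big(1-\vartheta_k(t)\vartheta_k(t')\big).
\]
On the support of the second piece, $t'-t\geq1/16$. Its absolute integral is therefore at most $CA$.

In the first piece both times lie in $B_k$. There an inserted $\sigma^z_x$ commutes with the evolution and with all other insertions, so the inner product in \eqref{expansion} does not depend on $t$ and $t'$. The order of the two vertices does not depend on $t,t'$ either, because they belong to different steps. We may thus integrate over $t$ and $t'$ before taking absolute values. With the smooth functions $f_1=\chi_k\vartheta_k$ and $f_2=\chi_{k+1}\vartheta_k$, this gives
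\[
A\,\Big|\iint\frac{f_1(t)f_2(t')}{(\tau+i(t-t'))^2}\,dt\,dt'\Big|\leq A\int_0^\infty\omega\,|\hat f_1(\omega)|\,|\hat f_2(\omega)|\,d\omega\leq CA ,
\]
where $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$. The case $k'=k-1$ is symmetric.

After these integrations the contractions in \eqref{expansion} have total weight at most $C|I|A(1+T)$. This replaces \eqref{Rbound}. The bound on the vectors $\Psi_I^\circ(\bv)$ used only unitarity and the error of an isolated gate, and Lemma \ref{coulomb} supplies the latter. Hence \eqref{sum} holds with $\lambda^2=CA(1+T)$, provided that this number is at most one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coulomb}]
We fix the value of the control register and omit the index $\ell$. By \eqref{vacuum}, with $e^{i\theta}u$ in place of $u$, it is enough to prove
\begin{equation}\label{amplitude}
\|e^{-i\theta}\langle U^\circ\rangle-u\|\leq CA .
\end{equation}

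Expand $U^\circ$ in powers of $h^{\rm ren}$, in the $\sigma^z$ basis. A term of order $n$ is specified by times $t_1<\dots<t_n$ in the middle half of the step, and by $n+1$ basis vectors. These determine a path $z_x(t)\in\{\pm1\}$ for each qubit. The vacuum expectation of the reservoir of $x$ is $e^{-A\mathcal E(f)}$, where $f=\chi_kz_x$ and
\[
\mathcal E(f)=\frac12\iint\frac{f(t)f(t')}{(\tau+i|t-t'|)^2}\,dt\,dt' .
\]

The function $p(t)=\log(\tau+i|t|)$ satisfies $p''=(\tau+i|t|)^{-2}+(2i/\tau)\,\delta(t)$. Integrating by parts twice, and using $z_x^2=1$, we obtain
\begin{equation}\label{energy}
-\mathcal E(f)=\frac i\tau\int\chi^2+\frac12\iint p(t-t')\,df(t)\,df(t').
\end{equation}
Let $s_1<\dots<s_N$ be the times at which $z_x$ jumps. They lie in the region where $\chi_k=1$. So
\[
df=z_x\chi_k'\,dt+2\sum_{j=1}^Ne_j\,\delta_{s_j},
\]
and the signs $e_j=\pm1$ alternate.

The first term of \eqref{energy} produces the phase $e^{i\theta}$. In the second term, the interaction of each jump with itself produces the factor $\tau^{2A}$, which cancels the factor $\omega_c^{2A}$ in $h^{\rm ren}$. Denote the rest of \eqref{energy} by $X_x$. Then $e^{-i\theta}\langle U^\circ\rangle$ is the Dyson series of $u$, with each term multiplied by $\exp(A\sum_xX_x)$.

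We now estimate $X_x$. For $0<|t|\leq5/4$ and $\tau\leq1$,
\[
|\operatorname{Re}p(t)|+|\operatorname{Im}p(t)|\leq3+\max\big(0,\log(1/|t|)\big).
\]
The terms of $X_x$ which involve $\chi_k'$ are therefore bounded by $C(1+N)$. The remaining terms are
\[
4\sum_{j<l}e_je_l\,p(s_l-s_j).
\]
Both $\operatorname{Re}p$ and $\operatorname{Im}p$ are monotone in $|t|$. An alternating sum of a monotone sequence is at most twice the largest modulus of a term. Hence, for fixed $j$, the sum over $l$ is at most $6+2\log(1/(s_{j+1}-s_j))$ in modulus. If $s_j=t_a$, then $s_{j+1}-s_j\geq t_{a+1}-t_a$. There are at most two qubits, so
\[
\Big|\sum_xX_x\Big|\leq Y:=C(1+n)+16\sum_{a=1}^{n-1}\log\frac1{t_{a+1}-t_a}.
\]

By convexity of the exponential, for $A\leq1/32$,
\[
\big|e^{A\sum_xX_x}-1\big|\leq e^{AY}-1\leq32A\,e^{Y/32}\leq A\,C^{n+1}\prod_{a=1}^{n-1}(t_{a+1}-t_a)^{-1/2}.
\]
For $n\geq1$, Dirichlet's formula shows that the integral of the last product over the ordered times is at most $\pi^{(n-1)/2}/\Gamma(\frac{n+1}2)$, where $\Gamma$ is Euler's function. There are at most $4^{n+1}$ choices of the basis vectors, and each matrix element of $h$ is bounded by $\Theta$. The left side of \eqref{amplitude} is thus at most
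\[
CA\Big(1+\sum_{n\geq1}\frac{(C\Theta)^n}{\Gamma(\frac{n+1}2)}\Big).
\]
The series converges for every $\Theta$, and \eqref{amplitude} follows.
\end{proof}

\appendix

\section{Approximation by Finitely Many Modes}

Let $J$ satisfy the integrability condition in (C). For $n\geq2$, divide $[1/n,n]$ into finitely many intervals of length at most $n^{-2}$. The integral of $J$ over one of them is a non-negative matrix. Write it as a sum of matrices $(g_\mu\bar g_\nu)$ of rank one, with real vectors $g$ if $J$ is real. To each summand assign one mode, whose frequency is the left endpoint of the interval.

This procedure replaces a frequency $\omega\in[1/n,n]$ by a frequency $\omega'$ with $(1-1/n)\,\omega\leq\omega'\leq\omega$. The functions $1+n_T(\omega')$, for $T=1$, and $\tanh(\omega'/4)/\omega'^2$ are bounded by a constant times $\coth(\omega/2)$, uniformly in $n$. By dominated convergence, the covariances \eqref{thermal} at temperature one converge pointwise and boundedly to $\Delta^{J,1}$. For the same reason the integrals in \eqref{alpha} converge.

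\section{The Thermal Part of the Ohmic Covariance}

We prove \eqref{DT}. For $T=0$ there is nothing to show. Let $T>0$ and $F(y)=|y|/(e^{|y|}-1)$. Then
\[
D_T(t)=T\int_\R e^{-\tau|\omega|}\,F(\omega/T)\,e^{i\omega t}\,d\omega .
\]
So $D_T/T$ is the convolution of the probability density $\tau/(\pi(\tau^2+t^2))$ with the function
\[
\check F_T(t)=\int_\R F(\omega/T)\,e^{i\omega t}\,d\omega=T\,\check F_1(Tt).
\]
The $L^1$ norm of $\check F_T$ does not depend on $T$. It is finite by the Cauchy--Schwarz inequality and Plancherel's theorem, since $F$ belongs to the Sobolev space $H^1(\R)$. This proves \eqref{DT}.

\end{document}
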